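\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering,letterpaper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Ltw}{\mathcal{L}_{\mathrm{tw}}}
\newcommand{\ptw}{\psi_{\mathrm{tw}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A Lyapunov Proof of the Stability of Traveling Waves\\
under Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

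\begin{document}
\maketitle

\begin{abstract}
Hamster and Hupkes proved that spectrally stable traveling waves of
reaction-diffusion systems remain orbitally stable under small multiplicative
noise. We give a short proof of their theorem, with the same phase and the same
stochastic wave.

Adding an explicit quadratic form on $H^{-1}$ to the squared $L^2$-norm makes
the linearization coercive away from the translational mode. The theorem then
follows from It\^o's formula and a stopping time, without a time transform, a
mild formulation or any stochastic convolution. The argument also allows unequal
diffusion coefficients and $L^2$ initial data, and it requires no relation
between the noise strength and the time horizon.
\end{abstract}

\section{Introduction}
\label{sec:int}

The subject of this paper is the stochastic reaction-diffusion system
\begin{equation}
\label{eq:spde}
dU = \big[A_* U + f(U)\big]\,dt + \s g(U)\,d\beta_t ,
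\end{equation}
in which $U(x,t)\in\R^n$ with $x\in\R$, the operator $A_*$ describes diffusion
and $(\beta_t)$ is a Brownian motion. The model case is the Nagumo equation
\begin{equation}
\label{eq:nagumo}
dU = \big[U_{xx} + U(1-U)(U-a)\big]\,dt + \s g(U)\,d\beta_t
\end{equation}
with $0<a<1$ and $g(u)=u(1-u)$ on $[0,1]$. Another example is the fully
diffusive FitzHugh-Nagumo system.

Suppose that \eqref{eq:spde} has a spectrally stable traveling wave
$\Phi_0(x-c_0t)$ for $\s=0$. Hamster and Hupkes \cite{HH} constructed a
corrected profile $\Phi_\s$ and a stochastic phase $\Gamma$ for which
\[
V(t) = U\big(\cdot+\Gamma(t),t\big) - \Phi_\s
\]
stays small with high probability on timescales of order $\s^{-2}$. If
$g(\Phi_0)$ is a multiple of $\Phi_0'$, as in \eqref{eq:nagumo}, they showed
that $V$ decays exponentially on these timescales. We derive both statements
from one energy inequality.

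\paragraph{Energy methods}
Stannat \cite{St13,St14} obtained stability results for scalar bistable
equations by applying It\^o's formula to the squared $L^2$-norm of the
perturbation, up to an exit time. This is the most direct route. It requires the
linearization $\Ltw$ around the wave to be dissipative in the $L^2$ inner product
once the translational mode is removed, and a related contractivity condition
appears in \cite{IM}. For systems, such conditions do not follow from a spectral
gap.

\paragraph{Semigroup methods}
The proof in \cite{HH} needs only the spectral gap, but it has to overcome two
effects of the stochastic phase-shift. The equation for $V$ is quasilinear,
which is handled by a random time transform that requires equal diffusion
coefficients. In addition, the noise contains $\partial_x V$, so the stochastic
convolutions have critical regularity. These are handled with an
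$H^\infty$-calculus, the maximal inequality from \cite{VW} and a series of
short-time and long-time integral estimates.

Later work extended the result while keeping the mild formulation. Unequal
diffusion coefficients were treated in \cite{HHsys} by splitting the semigroup
into diagonal and off-diagonal parts. Exponentially long timescales were reached
in \cite{HHexp} by chaining. Van den Bosch and Hupkes \cite{BH} avoid the time
transform by using random evolution families and forward integrals. A different
line of work resets the analysis at discrete times \cite{Mac,vW}. In particular,
van Winden \cite{vW} gives a concise and very general proof of orbital stability.
It uses a different phase and assumes that the nonlinearity is locally Lipschitz
on the state space, which fails for a cubic on $L^2$. It therefore does not
directly yield the bounds on $V$ in \cite{HH}.

\paragraph{Lyapunov approach}
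We return to Stannat's argument but change the norm. Let $Q$ be the projection
that removes the translational mode and write
\begin{equation}
\label{eq:int:E}
\cE(v) = \norm{v}_{L^2}^2
 + \lambda_*\int_0^\infty \norm{e^{t\Ltw}Qv}_{L^2}^2\,dt .
\end{equation}
Along the linear flow in the range of $Q$, the first term has derivative at most
$-\rho\norm{v}_{H^1}^2+\lambda_*\norm{v}_{L^2}^2$ for suitable
$\rho,\lambda_*>0$. The second term has derivative exactly
$-\lambda_*\norm{v}_{L^2}^2$. Their sum hence dissipates the full $H^1$-norm.
Moreover, parabolic smoothing makes the second term continuous on $H^{-1}$.
The dissipation can therefore absorb any drift that is small as a map from $H^1$
to $H^{-1}$, and any noise that is small as a map from $H^1$ to $L^2$. The
quasilinear term, the gradient noise and the cubic nonlinearity are all of this
type, so a single Lipschitz estimate covers them.

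The ingredients are classical. The integral in \eqref{eq:int:E} is the solution
to Lyapunov's equation, which Datko \cite{Datko} extended to Hilbert spaces.
Lyapunov functionals have long been used for stochastic evolution equations
\cite{Ichikawa,Maslowski}, and adapted norms have been used for noisy limit
cycles \cite{BM}. Negative-order spaces appear in the deterministic
$L^2$-stability theory of \cite{GV}. By a result of Le Merdy \cite{LeMerdy}, the
$H^\infty$-calculus in \cite{HH} already implies that some equivalent Hilbert
norm makes the semigroup contractive. Our contribution is to observe that the
elementary choice \eqref{eq:int:E} controls the whole equation for $V$. The
phase, the wave $\Phi_\s$ and its explicit form in \S\ref{sec:swv} are due to
\cite{HH}. Our construction of these objects follows that paper in outline, but
we use none of its results.

\paragraph{Scope}
We rely on four standard tools, each stated where it is used: existence for
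monotone SPDEs, existence for SDEs with random Lipschitz coefficients, It\^o's
formula in a Hilbert space, and basic facts on analytic semigroups. As in
\cite{HH}, the noise is a scalar Brownian motion and space is one-dimensional.
The spatially correlated noise of \cite{HHexp,BH} is not discussed.

\paragraph{Organization}
The results are stated in \S\ref{sec:mr} and the Lipschitz estimate is proved in
\S\ref{sec:prlm}. In \S\ref{sec:var} and \S\ref{sec:swv} we construct the objects
that appear in the theorems. The stability proof itself consists of
\S\ref{sec:lyap}, which concerns \eqref{eq:int:E}, and \S\ref{sec:nls}.

\section{Main results}
\label{sec:mr}

We write $H^s=H^s(\R;\R^n)$ and $L^2=H^0$. The brackets $\ip{\cdot,\cdot}$ denote
both the $L^2$ inner product and the pairing of $H^{-1}$ with $H^1$. We use
$\ip{v,w}_{H^s}=\ip{(1-\partial_x^2)^s v,w}$, so that
$\norm{v}_{H^{s+1}}^2=\norm{v}_{H^s}^2+\norm{v'}_{H^s}^2$ and
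\begin{equation}
\label{eq:emb}
\norm{v}_{L^\infty}\le\norm{v}_{H^1},\qquad
\norm{h}_{H^{-1}}\le\norm{h}_{L^1},\qquad
\norm{h'}_{H^{-1}}\le\norm{h}_{L^2}.
\end{equation}
The hypotheses in \S\ref{sec:mr:det} and \S\ref{sec:mr:st} are assumed
throughout the paper.

\subsection{Deterministic setup}
\label{sec:mr:det}

\begin{itemize}
\item[(HA)] We have $A_*u=\mathrm{diag}(\rho_1,\ldots,\rho_n)u''$ with
$\rho:=\min_i\rho_i>0$.
\item[(Hf)] The function $f\in C^3(\R^n;\R^n)$ has bounded third derivatives and
vanishes at two points $u_\pm\in\R^n$, which may coincide.
\item[(HVar)] There is a constant $K_{\mathrm{var}}$ with
$\big(f(y)-f(z)\big)\cdot(y-z)\le K_{\mathrm{var}}|y-z|^2$ for all $y,z\in\R^n$.
\item[(HTw)] There are $\Phi_0\in C^2(\R;\R^n)$ and $c_0\in\R$ with
$A_*\Phi_0+c_0\Phi_0'+f(\Phi_0)=0$, for which $|\Phi_0(x)-u_\pm|+|\Phi_0'(x)|$
decays exponentially as $x\to\pm\infty$.
\end{itemize}
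The linearization around this wave is
\[
\Ltw v = A_*v + c_0v' + Df(\Phi_0)v ,
\]
which is bounded from $H^2$ to $L^2$ and from $H^1$ to $H^{-1}$.
\begin{itemize}
\item[(HS)] There is $\nu>0$ such that $\Ltw-\lambda:H^2\to L^2$ is invertible
whenever $\lambda\neq0$ and $\operatorname{Re}\lambda\ge-2\nu$. The operator
$\Ltw:H^2\to L^2$ is Fredholm of index zero, with kernel spanned by $\Phi_0'$.
The kernel of its formal adjoint is spanned by a function $\ptw\in H^2$ with
$\ip{\Phi_0',\ptw}=1$.
\end{itemize}
For $s\ge0$ we write $\cU_{H^s}=\Phi_0+H^s$ and
$H^s_\perp=\{v\in H^s:\ip{v,\ptw}=0\}$. By density, $\ip{\Ltw v,\ptw}=0$ for all
$v\in H^1$. Since $\Ltw(H^2)$ has codimension one in $L^2$, it follows that
\begin{equation}
\label{eq:bij}
\Ltw:H^2_\perp\to L^2_\perp \quad\text{is bijective.}
\end{equation}

\subsection{Stochastic setup}
\label{sec:mr:st}

\begin{itemize}
\item[(H$\beta$)] We are given a scalar Brownian motion $(\beta_t)_{t\ge0}$ on a
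complete filtered probability space. Without loss of generality, the filtration
is right-continuous.
\item[(Hg)] The function $g\in C^1(\R^n;\R^n)$ satisfies $g(u_\pm)=0$ and
$|Dg|\le K_g$ for some $K_g>0$.
\end{itemize}
Note that $f(\Phi_0)$ and $g(\Phi_0)$ lie in $L^2$. Following \cite{HH}, we set
$K_{\mathrm{ip}}=[\norm{g(\Phi_0)}_{L^2}+2K_g]\norm{\ptw}_{L^2}$ and fix two
smooth non-decreasing cut-offs. The first, $\chi_{\mathrm{low}}$, equals
$\frac14$ on $(-\infty,\frac14]$ and is the identity on $[\frac12,\infty)$. The
second, $\chi_{\mathrm{high}}$, is the identity on
$[-K_{\mathrm{ip}},K_{\mathrm{ip}}]$ and equals $\pm(K_{\mathrm{ip}}+1)$ beyond
$\pm(K_{\mathrm{ip}}+1)$. For $u\in\cU_{H^1}$ and $c\in\R$ we define
\begin{equation}
\label{eq:defs}
\begin{aligned}
b(u) &= -\chi_{\mathrm{low}}\big(\ip{u',\ptw}\big)^{-1}
        \chi_{\mathrm{high}}\big(\ip{g(u),\ptw}\big) &&\in\R,\\
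\cS(u) &= g(u)+b(u)u' &&\in L^2,\\
\cG(u) &= b(u)g(u)+\tfrac12 b(u)^2u' &&\in L^2,\\
\cK_\s(u,c) &= A_*u+cu'+f(u)+\s^2\partial_x\cG(u) &&\in H^{-1},\\
a_\s(u,c) &= -\chi_{\mathrm{low}}\big(\ip{u',\ptw}\big)^{-1}
        \ip{\cK_\s(u,c),\ptw} &&\in\R.
\end{aligned}
\end{equation}
Writing $T_\gamma u=u(\cdot-\gamma)$, the phase is governed by
\begin{equation}
\label{eq:phase}
d\Gamma=\big[c+a_\s(T_{-\Gamma}U,c)\big]\,dt+\s b(T_{-\Gamma}U)\,d\beta_t .
\end{equation}

\begin{prop}[see \S\ref{sec:var}]
\label{prp:ex}
Let $0\le\s\le1$, $c\in\R$ and $(u_0,\gamma_0)\in\cU_{L^2}\times\R$. There is a
unique continuous adapted process $(U,\Gamma)$ in $\cU_{L^2}\times\R$ that starts
at $(u_0,\gamma_0)$, has
$\mathbb{E}\int_0^T\norm{U-\Phi_0}_{H^1}^2\,dt<\infty$ for all $T$, and solves
\eqref{eq:spde} and \eqref{eq:phase}. Here \eqref{eq:spde} is read as an integral
identity for $U-\Phi_0$ in $H^{-1}$.
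\end{prop}

\subsection{Wave stability}
\label{sec:mr:wave}

The next two results provide the stochastic wave and the initial phase.

\begin{prop}[see \S\ref{sec:swv}]
\label{prp:wave}
There is $K_*>0$ such that for all small $\s\ge0$ there exists a pair
$(\Phi_\s,c_\s)\in\cU_{H^2}\times\R$ with
\begin{equation}
\label{eq:wave}
\cK_\s(\Phi_\s,c_\s)=0,\qquad
\norm{\Phi_\s-\Phi_0}_{H^2}+|c_\s-c_0|\le K_*\s^2 .
\end{equation}
\end{prop}

We fix any such $K_*$ and let $(\Phi_\s,c_\s)$ be \emph{any} pair that satisfies
\eqref{eq:wave}.

\begin{prop}[see \S\ref{sec:swv}]
\label{prp:init}
There are positive constants $\delta_0,\delta_\s,\delta_\gamma,K$ with the
following property. If $0\le\s\le\delta_\s$ and $u_0\in\cU_{L^2}$ has
$\norm{u_0-\Phi_\s}_{L^2}<\delta_0$, then exactly one
$\gamma_0\in[-\delta_\gamma,\delta_\gamma]$ satisfies
$\ip{T_{-\gamma_0}u_0-\Phi_\s,\ptw}=0$. Moreover,
\begin{equation}
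\label{eq:init}
|\gamma_0|+\norm{T_{-\gamma_0}u_0-\Phi_\s}_{L^2}\le K\norm{u_0-\Phi_\s}_{L^2}.
\end{equation}
\end{prop}

For such a pair $(u_0,\gamma_0)$, let $(U,\Gamma)$ be the process from
Proposition \ref{prp:ex} with $c=c_\s$ and put
$V(t)=T_{-\Gamma(t)}U(t)-\Phi_\s$. For $\e\ge0$ and $\alpha\ge0$ we define
\begin{align*}
N_{\e,\alpha}(t)&=e^{\alpha t}\norm{V(t)}_{L^2}^2
 +\int_0^te^{-\e(t-s)}e^{\alpha s}\norm{V(s)}_{H^1}^2\,ds,\\
p_{\e,\alpha}(T,\eta,u_0)&=
 \mathbb{P}\Big(\sup_{0\le t\le T}N_{\e,\alpha}(t)>\eta\Big).
\end{align*}
Our two main theorems concern parameters in the range
\begin{equation}
\label{eq:range}
0\le\s\le\delta_\s,\qquad 0<\eta\le\delta_\eta,\qquad
u_0\in\cU_{L^2},\qquad\norm{u_0-\Phi_\s}_{L^2}<\delta_0 .
\end{equation}

\begin{thm}[see \S\ref{sec:nls}]
\label{thm:orb}
There are positive constants $\delta_0,\delta_\eta,\delta_\s,K$ such that
\eqref{eq:range} implies
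\[
p_{\e,0}(T,\eta,u_0)\le\eta^{-1}K\Big[\norm{u_0-\Phi_\s}_{L^2}^2+\s^2T\Big]
\]
for all $\e\ge0$ and $T>0$.
\end{thm}

\begin{thm}[see \S\ref{sec:nls}]
\label{thm:exp}
Suppose in addition that
\begin{equation}
\label{eq:rigid}
\rho_1=\ldots=\rho_n,\qquad g(\Phi_0)=\vartheta_0\Phi_0'
\quad\text{for some }\vartheta_0\in\R .
\end{equation}
Then there are positive constants $\alpha_0,\delta_0,\delta_\eta,\delta_\s,K$
such that \eqref{eq:range} implies
\[
p_{\e,\alpha}(T,\eta,u_0)\le\eta^{-1}K\norm{u_0-\Phi_\s}_{L^2}^2
\]
for all $\e\ge0$, $0\le\alpha\le\alpha_0$ and $0<T\le\infty$.
\end{thm}

\subsection{Interpretation}
\label{sec:mr:disc}

For equal diffusion coefficients, the objects above are those of \cite{HH}. In
the notation of that paper we have
\[
\cK_\s(u,c)=\kappa_\s(u,\ptw)\big[A_*u+\mathcal{J}_\s(u,c,\ptw)\big],
\]
while our $b(T_{-\gamma}u)$ and $a_\s(T_{-\gamma}u,c)$ are written there as
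$b(u,T_\gamma\ptw)$ and $a_\s(u,c,T_\gamma\ptw)$. Since we allow every solution
to \eqref{eq:wave}, it does not matter how the position of $\Phi_\s$ is
normalized.

Theorems \ref{thm:orb} and \ref{thm:exp} hence contain Theorems 2.4 and 2.5 of
\cite{HH}. Those results have $\norm{u_0-\Phi_\s}_{H^1}$ on the right-hand side.
They also require $\e>0$, $T>1$, $\s\le\delta_\s T^{-1/2}$, equal diffusion
coefficients and a Lipschitz bound on $Dg$. The case $T=\infty$ of
Theorem \ref{thm:exp} shows that for \eqref{eq:nagumo} the wave is, with high
probability, tracked forever.

Our energy inequality also gives exponentially long timescales. The following
counterpart of the bounds in \cite{HHexp,BH} is not needed for the two theorems.

\begin{prop}[see \S\ref{sec:nls}]
\label{prp:long}
In the setting of Theorem \ref{thm:orb}, for each $\e>0$ there is $\kappa>0$ such
that
\[
p_{\e,0}(T,\eta,u_0)\le(1+T)\,e^{-\kappa\eta/\s^2}
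\]
for all $T>0$, provided that $\s>0$ and
$\norm{u_0-\Phi_\s}_{L^2}^2\le\kappa\eta$.
\end{prop}

\section{Preliminary estimates}
\label{sec:prlm}

This section contains the nonlinear estimate that drives both the construction of
$\Phi_\s$ and the stability proof. From now on, $C$ denotes a constant that may
change from line to line but does not depend on $\s,\eta,\e,\alpha,T$ or $u_0$.

Observe first that the cut-offs are inactive near $\Phi_0$. Indeed, if
\begin{equation}
\label{eq:near}
\norm{u-\Phi_0}_{L^2}\le\min\big\{1,(2\norm{\ptw}_{H^1})^{-1}\big\},
\end{equation}
then $\ip{u',\ptw}=1-\ip{u-\Phi_0,\ptw'}\ge\frac12$ and
$|\ip{g(u),\ptw}|\le K_{\mathrm{ip}}$. In this case
\begin{equation}
\label{eq:nocut}
b(u)=-\frac{\ip{g(u),\ptw}}{\ip{u',\ptw}},\qquad
a_\s(u,c)=-\frac{\ip{\cK_\s(u,c),\ptw}}{\ip{u',\ptw}} .
\end{equation}
Next, for $(w,d)\in H^1\times\R$ we use (HTw) to write
\begin{equation}
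\label{eq:split}
\cK_\s(\Phi_0+w,c_0+d)=\Ltw w+d\,\Phi_0'+\cM_\s(w,d),
\end{equation}
with the remainder
\[
\cM_\s(w,d)=\big[f(\Phi_0+w)-f(\Phi_0)-Df(\Phi_0)w\big]
 +d\,w'+\s^2\partial_x\cG(\Phi_0+w).
\]
Note that the following lemma places no restriction on $\norm{w_A}_{H^1}$.

\begin{lem}
\label{lem:lip}
Let $(w_A,d_A),(w_B,d_B)\in H^1\times\R$ satisfy $\norm{w_A}_{L^2}\le1$ and
$\norm{w_B}_{H^1}\le1$. Then
\begin{equation}
\label{eq:lipS}
\norm{\cS(\Phi_0+w_A)-\cS(\Phi_0+w_B)}_{L^2}\le C\norm{w_A-w_B}_{H^1}
\end{equation}
and
\begin{multline}
\label{eq:lipM}
\norm{\cM_\s(w_A,d_A)-\cM_\s(w_B,d_B)}_{H^{-1}}\\
\le C\big[\s^2+\norm{w_A}_{L^2}+\norm{w_B}_{L^2}+|d_A|\big]
\big[\norm{w_A-w_B}_{H^1}+|d_A-d_B|\big].
\end{multline}
\end{lem}

\begin{proof}
Write $u_A=\Phi_0+w_A$, $u_B=\Phi_0+w_B$ and $w=w_A-w_B$. The functions
$1/\chi_{\mathrm{low}}$ and $\chi_{\mathrm{high}}$ are bounded and Lipschitz, $g$
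is Lipschitz and $\ip{w',\ptw}=-\ip{w,\ptw'}$. Hence $b$ is bounded and
$|b(u_A)-b(u_B)|\le C\norm{w}_{L^2}$. Each term of $\cS$ and $\cG$ is a product
$p(u)q(u)$ with $p\in\{1,b,\frac12b^2\}$ and $q(u)\in\{u',g(u)\}$. Since
$\norm{q(u_B)}_{L^2}\le C$, its increment
\[
p(u_A)\big[q(u_A)-q(u_B)\big]+\big[p(u_A)-p(u_B)\big]q(u_B)
\]
has $L^2$-norm at most $C\norm{w}_{H^1}$. This proves \eqref{eq:lipS}. By
\eqref{eq:emb}, it also handles the last term of $\cM_\s$.

For the middle term, \eqref{eq:emb} gives
\[
\norm{d_Aw_A'-d_Bw_B'}_{H^{-1}}\le|d_A|\norm{w}_{L^2}+|d_A-d_B|\norm{w_B}_{L^2}.
\]
Finally, (Hf) and the boundedness of $\Phi_0$ imply
$|Df(\Phi_0+y)-Df(\Phi_0)|\le C(|y|+|y|^2)$ for $y\in\R^n$. The increment of the
first term of $\cM_\s$ is thus bounded pointwise by
$C(|w_A|+|w_B|+|w_A|^2+|w_B|^2)|w|$. Its $L^1$-norm is at most
\[
C\big[\norm{w_A}_{L^2}+\norm{w_B}_{L^2}\big]\norm{w}_{L^2}
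+C\big[\norm{w_A}_{L^2}^2+\norm{w_B}_{L^2}^2\big]\norm{w}_{L^\infty},
\]
and \eqref{eq:emb} completes the proof.
\end{proof}

\section{Variational solution and phase-shift}
\label{sec:var}

Here we construct $(U,\Gamma)$ and compute the equation for $V$. We use the
following special cases of three standard theorems.

\begin{itemize}
\item[(a)] \cite[Thm.~1.1]{LR}. Let $\mathcal{C}:L^2\to L^2$ be globally
Lipschitz and let $\cA:H^1\to H^{-1}$ be continuous, with
\begin{align*}
\ip{\cA(v)-\cA(w),v-w}&\le-\rho\norm{v-w}_{H^1}^2+C\norm{v-w}_{L^2}^2,\\
\norm{\cA(v)}_{H^{-1}}&\le C\big(1+\norm{v}_{H^1}\big)\big(1+\norm{v}_{L^2}^2\big).
\end{align*}
Then for each $X(0)\in L^2$ the equation
$dX=\cA(X)\,dt+\mathcal{C}(X)\,d\beta_t$ has a unique continuous adapted
$L^2$-valued solution with $\mathbb{E}\int_0^T\norm{X}_{H^1}^2\,dt<\infty$ for
all $T$. (The coercivity condition in \cite{LR} follows by taking $w=0$.)

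\item[(b)] \cite[Thm.~3.1.1]{PR}. A scalar SDE
$d\Gamma=p(t,\Gamma)\,dt+q(t,\Gamma)\,d\beta_t$ with progressively measurable
coefficients has a unique global solution for each initial value, provided that
$|p|+|q|^2+\mathrm{Lip}_\gamma(p)+\mathrm{Lip}_\gamma(q)^2$ is bounded, uniformly
in $\gamma$, by a progressively measurable process with locally integrable paths.

\item[(c)] \cite[Thm.~4.17]{DZ}. Consider an It\^o process in a separable Hilbert
space whose drift is pathwise locally integrable and whose diffusion coefficient
is pathwise locally square integrable. Then It\^o's formula holds for every
$C^2$-function whose derivatives up to order two are uniformly continuous on
bounded sets.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prp:ex}]
Take $\cA(v)=A_*(\Phi_0+v)+f(\Phi_0+v)$ and $\mathcal{C}(v)=\s g(\Phi_0+v)$.
The map $\cA$ is continuous because $H^1\subset L^\infty$. The first inequality
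in (a) follows from (HA) and (HVar). The second follows from \eqref{eq:emb} and
the pointwise bound $|f(\Phi_0+v)|\le|f(\Phi_0)|+C(|v|+|v|^3)$. This yields
$U=\Phi_0+X$. In all integrands we replace $X$ by zero on the
$dt\otimes\mathbb{P}$-null set where $X\notin H^1$. The process
\[
m(t)=\big(1+\norm{X(t)}_{H^1}\big)\big(1+\norm{X(t)}_{L^2}^2\big)
\]
then has locally square integrable paths.

The coefficients $b(T_{-\gamma}U)$ and $a_\s(T_{-\gamma}U,c)$ depend on $\gamma$
only through pairings $\ip{h,T_\gamma\ptw}$, in which $h$ is one of $\cA(X)$,
$U'$, $U''$, $g(U)$ or $\partial_xg(U)$. In each case
$\norm{h}_{H^{-1}}\le Cm$. Since $\ptw\in H^2$, the map
$\gamma\mapsto T_\gamma\ptw\in H^1$ is bounded and Lipschitz. Allowing $C$ to
depend on $c$, we find
\[
|b|\le C,\qquad |a_\s|+\mathrm{Lip}_\gamma(b)\le Cm,\qquad
\mathrm{Lip}_\gamma(a_\s)\le Cm^2,
\]
so (b) provides $\Gamma$.
\end{proof}

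The drift of $V$ is described by the function
\[
\cR_\s(u)=\cK_\s(u,c_\s)+a_\s(u,c_\s)u' .
\]

\begin{lem}
\label{lem:V}
Almost surely, $V$ is continuous in $L^2$, and the norms $\norm{V}_{H^1}$,
$\norm{\cR_\s(\Phi_\s+V)}_{H^{-1}}$ and $\norm{\cS(\Phi_\s+V)}_{L^2}$ are square
integrable on bounded time intervals. In $H^{-1}$ we have
\begin{equation}
\label{eq:V}
dV=\cR_\s(\Phi_\s+V)\,dt+\s\cS(\Phi_\s+V)\,d\beta_t .
\end{equation}
\end{lem}

\begin{proof}
The claims about the paths of $V$ follow from
$V=T_{-\Gamma}X+(T_{-\Gamma}\Phi_0-\Phi_\s)$. The bounds in the previous proof,
together with $\norm{U'}_{H^{-1}}\le C(1+\norm{X}_{L^2})$, show that the other
two norms are at most $Cm(1+\norm{X}_{L^2})$.

For $\zeta\in C_c^\infty(\R;\R^n)$, apply (c) to the function
$(v,\gamma)\mapsto\ip{\Phi_0+v,T_\gamma\zeta}$ on $H^{-1}\times\R$. With
$b=b(T_{-\Gamma}U)$, this gives
\[
d\ip{U,T_\Gamma\zeta}=\ip{dU,T_\Gamma\zeta}-\ip{U,T_\Gamma\zeta'}\,d\Gamma
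+\s^2\Big[\tfrac12b^2\ip{U,T_\Gamma\zeta''}-b\ip{g(U),T_\Gamma\zeta'}\Big]dt .
\]
Insert \eqref{eq:spde} and \eqref{eq:phase}, and move the shifts and derivatives
off $\zeta$. The square bracket becomes $\ip{\partial_x\cG(T_{-\Gamma}U),\zeta}$,
and we obtain \eqref{eq:V} tested against $\zeta$. It remains to let $\zeta$ run
through a countable set that is dense in $H^1$.
\end{proof}

\section{The stochastic wave}
\label{sec:swv}

We now prove Propositions \ref{prp:wave} and \ref{prp:init}. Afterwards we show
that under \eqref{eq:rigid} the noise in \eqref{eq:V} vanishes at $V=0$.

\begin{proof}[Proof of Proposition \ref{prp:wave}]
We claim that $\Lambda(w,d)=\Ltw w+d\,\Phi_0'$ defines an isomorphism from
$H^1_\perp\times\R$ onto $H^{-1}$. Note that $A_*-1:H^{s+2}\to H^s$ is invertible
and that $\Ltw-(A_*-1)$ maps $H^1$ into $L^2$. If $\Lambda(w,d)=0$, then
$w\in H^2$, pairing with $\ptw$ gives $d=0$, and \eqref{eq:bij} gives $w=0$.
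Given $h\in H^{-1}$, put $w_1=(A_*-1)^{-1}h$. Then $h-\Ltw w_1$ lies in $L^2$, so
by \eqref{eq:bij} it equals $\Ltw w_2+d\,\Phi_0'$ for some
$(w_2,d)\in H^2\times\R$. Subtracting a multiple of $\Phi_0'$ from $w_1+w_2$
yields a preimage of $h$, which proves the claim.

By \eqref{eq:lipM} there is $0<r\le1$ such that, for all small $\s$, the map
$-\Lambda^{-1}\cM_\s$ has Lipschitz constant at most $\frac12$ on the ball
\[
\mathcal{Z}=\{(w,d)\in H^1\times\R:\norm{w}_{H^1}+|d|\le r\}.
\]
Since $\cM_\s(0,0)=\s^2\partial_x\cG(\Phi_0)$, for small $\s$ it maps
$\mathcal{Z}$ into itself and has a fixed point $(w,d)$ of norm at most $C\s^2$.
By \eqref{eq:split}, the pair $(\Phi_\s,c_\s)=(\Phi_0+w,c_0+d)$ is a zero of
$\cK_\s$. With $b=b(\Phi_\s)$, this means that
\[
\mathrm{diag}\big(\rho_i+\tfrac12\s^2b^2\big)\Phi_\s''
=-c_\s\Phi_\s'-f(\Phi_\s)-\s^2b\,Dg(\Phi_\s)\Phi_\s' .
\]
The right-hand side differs from $-c_0\Phi_0'-f(\Phi_0)=A_*\Phi_0$ by at most
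$C\s^2$ in $L^2$. Hence also $\norm{w''}_{L^2}\le C\s^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:init}]
The function $h(\gamma)=\ip{T_{-\gamma}u_0-\Phi_\s,\ptw}$ has derivative
\[
h'(\gamma)=\ip{\Phi_0',T_\gamma\ptw}-\ip{u_0-\Phi_0,T_\gamma\ptw'} .
\]
This is at least $\frac12$ on $[-\delta_\gamma,\delta_\gamma]$ if
$\delta_\gamma$, $\delta_0$ and $\delta_\s$ are small. We also have
$|h(0)|\le\norm{\ptw}_{L^2}\norm{u_0-\Phi_\s}_{L^2}$. After decreasing
$\delta_0$, we see that $h$ has exactly one zero $\gamma_0$ in this interval and
that $|\gamma_0|\le2|h(0)|$. The bound \eqref{eq:init} now follows from
\[
\norm{T_{-\gamma_0}u_0-\Phi_\s}_{L^2}
\le\norm{u_0-\Phi_\s}_{L^2}+|\gamma_0|\norm{\Phi_\s'}_{L^2}. \qedhere
\]
\end{proof}

\begin{lem}
\label{lem:rigid}
If \eqref{eq:rigid} holds, then $\cS(\Phi_\s)=0$ for all small $\s$.
\end{lem}

\begin{proof}
Put $k=[1+\s^2\vartheta_0^2/(2\rho)]^{1/2}$ and $\Psi(x)=\Phi_0(kx)$. By (HTw)
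and dominated convergence, $\norm{\Psi-\Phi_0}_{H^1}\to0$ as $\s\to0$.
Proposition \ref{prp:init} thus provides a translate $u=T_{-\gamma_0}\Psi$ with
$u-\Phi_\s\in H^1_\perp$. Since $\gamma_0\to0$, we also have
$\norm{u-\Phi_0}_{H^1}\to0$ as $\s\to0$. This translate satisfies
\[
g(u)=\vartheta_0k^{-1}u',\qquad \rho k^{-2}u''+c_0k^{-1}u'+f(u)=0 .
\]
For small $\s$, \eqref{eq:nocut} gives $b(u)=-\vartheta_0k^{-1}$. Hence
$\cS(u)=0$ and $\cG(u)=-\frac12\vartheta_0^2k^{-2}u'$, which yields
\[
\cK_\s(u,c_0k^{-1})
=\big[\rho-\rho k^{-2}-\tfrac12\s^2\vartheta_0^2k^{-2}\big]u''=0 .
\]
For small $\s$, both $z_A=(u-\Phi_0,c_0k^{-1}-c_0)$ and
$z_B=(\Phi_\s-\Phi_0,c_\s-c_0)$ lie in $\mathcal{Z}$. Their difference lies in
$H^1_\perp\times\R$, so \eqref{eq:split} gives
$z_A-z_B=-\Lambda^{-1}[\cM_\s(z_A)-\cM_\s(z_B)]$. The contraction property forces
$z_A=z_B$, so $\Phi_\s=u$.
\end{proof}

\section{The Lyapunov functional}
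\label{sec:lyap}

This section is linear and deterministic. Its main result turns the spectral gap
into a coercivity estimate.

\begin{prop}
\label{prp:lyap}
There is a bounded, symmetric, non-negative bilinear form $\cB$ on $H^{-1}$ for
which $\cE(v,w)=\ip{v,w}+\cB(v,w)$ satisfies
\begin{equation}
\label{eq:coerc}
2\cE(\Ltw v,v)\le-\rho\norm{v}_{H^1}^2\qquad\text{for all }v\in H^1_\perp .
\end{equation}
\end{prop}

We abbreviate $\cE(v)=\cE(v,v)$. The stated properties of $\cB$ imply that, for
some $K_\cE\ge1$,
\begin{equation}
\label{eq:Ebnd}
\norm{v}_{L^2}^2\le\cE(v)\le K_\cE\norm{v}_{L^2}^2,\qquad
|\cE(h,v)|\le K_\cE\norm{h}_{H^{-1}}\norm{v}_{H^1}.
\end{equation}
The proof uses two familiar estimates. We write $Qv=v-\ip{v,\ptw}\Phi_0'$ for the
projection onto $L^2_\perp$, which commutes with $\Ltw$.

\begin{lem}
\label{lem:sg}
The operator $\Ltw$ generates an analytic semigroup on $L^2$. There is $M\ge1$
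such that $\norm{e^{t\Ltw}Qv}_{L^2}\le Me^{-\nu t}\norm{v}_{L^2}$ for all $t\ge0$
and $v\in L^2$.
\end{lem}

\begin{proof}
Generators of analytic semigroups are stable under perturbations with relative
bound zero \cite[Thm.~III.2.10]{EN}. This applies to the first-order perturbation
$\Ltw-A_*$ of $A_*$. By (HS) and \eqref{eq:bij}, the restriction of $\Ltw$ to
$L^2_\perp$ has no spectrum in $\{\operatorname{Re}\lambda\ge-2\nu\}$. The
estimate follows because the growth bound of an analytic semigroup equals the
spectral bound of its generator \cite[Cor.~IV.3.12]{EN}.
\end{proof}

\begin{lem}
\label{lem:gard}
There is $\lambda_*>0$ such that for $s\in\{-1,0\}$ and $v\in H^2$ we have
\begin{equation}
\label{eq:gard}
2\ip{\Ltw v,v}_{H^s}\le-\rho\norm{v}_{H^{s+1}}^2+\lambda_*\norm{v}_{H^s}^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\ip{A_*v,v}_{H^s}\le-\rho\norm{v}_{H^{s+1}}^2+\rho\norm{v}_{H^s}^2$ and
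$\ip{v',v}_{H^s}=0$. Since $s\le0\le s+1$, we also have
$\norm{Df(\Phi_0)v}_{H^s}\le C\norm{v}_{L^2}\le C\norm{v}_{H^{s+1}}$. Now apply
Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:lyap}]
For $v,w\in L^2$ we define
\[
\cB(v,w)=\lambda_*\int_0^\infty\ip{e^{t\Ltw}Qv,e^{t\Ltw}Qw}\,dt .
\]
Let $y(t)=e^{t\Ltw}v$, which lies in $H^2$ for $t>0$. Using \eqref{eq:gard} with
$s=-1$ we find
\[
\frac{d}{dt}\Big[e^{-\lambda_*t}\norm{y(t)}_{H^{-1}}^2\Big]
\le-\rho e^{-\lambda_*t}\norm{y(t)}_{L^2}^2 ,
\]
so that
$\int_0^1\norm{y(t)}_{L^2}^2\,dt\le\rho^{-1}e^{\lambda_*}\norm{v}_{H^{-1}}^2$.
Since $e^{(j+t)\Ltw}Qv=e^{j\Ltw}Qy(t)$, Lemma \ref{lem:sg} yields
\[
\cB(v,v)\le\lambda_*\sum_{j=0}^\infty M^2e^{-2\nu j}
\int_0^1\norm{y(t)}_{L^2}^2\,dt\le C\norm{v}_{H^{-1}}^2 .
\]
By Cauchy-Schwarz and density, $\cB$ extends to a bounded, symmetric,
non-negative form on $H^{-1}$.

For $v\in H^2$ we have
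\[
2\cB(\Ltw v,v)=\lambda_*\int_0^\infty\frac{d}{dt}\norm{e^{t\Ltw}Qv}_{L^2}^2\,dt
=-\lambda_*\norm{Qv}_{L^2}^2 .
\]
Adding \eqref{eq:gard} with $s=0$ gives
\[
2\cE(\Ltw v,v)\le-\rho\norm{v}_{H^1}^2
+\lambda_*\big[\norm{v}_{L^2}^2-\norm{Qv}_{L^2}^2\big].
\]
Both sides are continuous on $H^1$, so this holds for all $v\in H^1$. The bracket
vanishes on $H^1_\perp$.
\end{proof}

\section{Nonlinear stability}
\label{sec:nls}

All our stability results follow from the energy inequality below. It holds up to
the stopping time
\[
\tau_*=\inf\{t\ge0:\norm{V(t)}_{L^2}^2\ge\delta_\eta\},
\]
where $\inf\emptyset=\infty$. Note that $\norm{\cS(\Phi_\s)}_{L^2}\le C$ by
\eqref{eq:wave} and \eqref{eq:lipS}.

\begin{prop}
\label{prp:energy}
Let $\delta_0$, $\delta_\eta$ and $\delta_\s$ be sufficiently small and assume
\eqref{eq:range}. Then $\cE(V)$ is an It\^o process,
\begin{equation}
\label{eq:ito}
d\cE(V)=F\,dt+\s G\,d\beta_t ,
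\end{equation}
and almost surely we have, for almost all $t<\tau_*$,
\begin{equation}
\label{eq:FG}
F\le-\tfrac{\rho}{2}\norm{V}_{H^1}^2+C\s^2\norm{\cS(\Phi_\s)}_{L^2}^2,
\qquad |G|\le C\norm{V}_{H^1}.
\end{equation}
\end{prop}

\begin{proof}
Write $u=\Phi_\s+V$. We first show that \eqref{eq:ito} holds with
\[
F=2\cE\big(\cR_\s(u),V\big)+\s^2\cE\big(\cS(u)\big),\qquad
G=2\cE\big(\cS(u),V\big),
\]
using a standard regularization (compare \cite{Krylov}). The symmetric operators
$J_\ell=(1-\ell^{-1}\partial_x^2)^{-1}$ map $H^{-1}$ into $H^1$. Hence
$\ip{v,J_\ell w}+\cB(v,w)$ is a bounded symmetric form on $H^{-1}$. By
Lemma \ref{lem:V} and It\^o's formula (c), the identity holds with this form in
place of $\cE$. On both $L^2$ and $H^1$, the $J_\ell$ are contractions that
converge strongly to the identity as $\ell\to\infty$. By Lemma \ref{lem:V} and
dominated convergence, the drifts converge pathwise in $L^1(0,T)$ and the
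diffusion coefficients in $L^2(0,T)$, for every $T$. The stochastic integrals
therefore converge in probability, which proves \eqref{eq:ito}.

For small $\delta_\eta\le1$ and $\delta_\s$, the function $u$ satisfies
\eqref{eq:near} when $t<\tau_*$. The identities \eqref{eq:nocut} then give
$\ip{\cR_\s(u),\ptw}=\ip{\cS(u),\ptw}=0$. Pairing \eqref{eq:V} with $\ptw$ and
recalling the choice of $\gamma_0$, we obtain
\begin{equation}
\label{eq:orth}
\ip{V(t),\ptw}=\ip{V(0),\ptw}=0\qquad\text{for }t<\tau_* .
\end{equation}

Now fix $t<\tau_*$ with $V(t)\in H^1$ and put $(w,d)=(\Phi_\s-\Phi_0,c_\s-c_0)$.
Since $\cK_\s(\Phi_\s,c_\s)=0$, the splitting \eqref{eq:split} gives
\[
\cK_\s(u,c_\s)=\Ltw V+z,\qquad z=\cM_\s(w+V,d)-\cM_\s(w,d).
\]
Using \eqref{eq:nocut} and $\ip{\Ltw V,\ptw}=0$, we find
\[
\cR_\s(u)-\Ltw V=z-\frac{\ip{z,\ptw}}{\ip{u',\ptw}}\,u' .
\]
Here $\ip{u',\ptw}\ge\frac12$, while $\norm{u'}_{H^{-1}}\le C$ by \eqref{eq:emb}
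and \eqref{eq:near}. Lemma \ref{lem:lip} and \eqref{eq:wave} now yield
\begin{align*}
\norm{\cR_\s(u)-\Ltw V}_{H^{-1}}&\le C\norm{z}_{H^{-1}}
\le C\big[\s^2+\norm{V}_{L^2}\big]\norm{V}_{H^1},\\
\norm{\cS(u)}_{L^2}&\le\norm{\cS(\Phi_\s)}_{L^2}+C\norm{V}_{H^1}.
\end{align*}
By \eqref{eq:orth} we may apply \eqref{eq:coerc}. Together with \eqref{eq:Ebnd},
this gives
\[
F\le\Big[-\rho+C\big(\delta_\s^2+\delta_\eta^{1/2}\big)\Big]\norm{V}_{H^1}^2
+C\s^2\norm{\cS(\Phi_\s)}_{L^2}^2 .
\]
The constant $C$ is unaffected by decreasing $\delta_\s$ and $\delta_\eta$, so
the bracket can be made at most $-\rho/2$. Finally,
$|G|\le C(1+\norm{V}_{H^1})\norm{V}_{L^2}\le C\norm{V}_{H^1}$, since
$\norm{V}_{L^2}\le1$.
\end{proof}

In the remaining proofs we write $\mu=\min\{1,\rho/6\}$ and
$\alpha_0=\mu/K_\cE$, which ensures that
$\alpha_0\cE(v)\le\mu\norm{v}_{H^1}^2$.

\begin{proof}[Proof of Theorems \ref{thm:orb} and \ref{thm:exp}]
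Since $N_{\e,\alpha}\le N_{0,\alpha}$, it suffices to treat $\e=0$. For
$0\le\alpha\le\alpha_0$ we put
\[
\tau=\inf\{t\ge0:N_{0,\alpha}(t)\ge\eta\},\qquad
Y(t)=e^{\alpha t}\cE\big(V(t)\big)
+\mu\int_0^te^{\alpha s}\norm{V(s)}_{H^1}^2\,ds .
\]
Then $\tau\le\tau_*$ and $Y\ge\mu N_{0,\alpha}\ge0$. By \eqref{eq:FG}, the drift
of $Y$ before time $\tau$ satisfies
\[
e^{\alpha t}\big[F+\alpha\cE(V)+\mu\norm{V}_{H^1}^2\big]
\le C\s^2e^{\alpha t}\norm{\cS(\Phi_\s)}_{L^2}^2 .
\]
On the event $\{\tau\le T\}$ we have $Y(T\wedge\tau)\ge\mu\eta$. Localizing the
stochastic integral and using Fatou's lemma, we obtain for finite $T$ that
\[
\mu\eta\,p_{0,\alpha}(T,\eta,u_0)\le\mathbb{E}\,Y(T\wedge\tau)
\le\cE\big(V(0)\big)+C\s^2\norm{\cS(\Phi_\s)}_{L^2}^2\int_0^Te^{\alpha t}\,dt .
\]
In addition, $\cE(V(0))\le C\norm{u_0-\Phi_\s}_{L^2}^2$ by \eqref{eq:init} and
\eqref{eq:Ebnd}. Taking $\alpha=0$ proves Theorem \ref{thm:orb}. Under
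\eqref{eq:rigid}, the last term vanishes by Lemma \ref{lem:rigid}. This proves
Theorem \ref{thm:exp} for finite $T$, and the case $T=\infty$ follows by monotone
convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:long}]
Since $N_{\e,0}$ decreases with $\e$, we may assume $\e\le\alpha_0$. In
particular, $\e\le\mu\le1$. This time we put
\[
\tau=\inf\{t\ge0:N_{\e,0}(t)\ge\eta\},\qquad
Y(t)=\cE\big(V(t)\big)+\mu\int_0^te^{-\e(t-s)}\norm{V(s)}_{H^1}^2\,ds .
\]
Again $\tau\le\tau_*$ and $Y\ge\mu N_{\e,0}$. By \eqref{eq:FG} there is $C_1>0$
such that before time $\tau$ we have $G^2\le2C_1\norm{V}_{H^1}^2$, while the
drift of $Y$ satisfies
\[
F+\mu\norm{V}_{H^1}^2+\e\cE(V)-\e Y\le-\e Y-\mu\norm{V}_{H^1}^2+C_1\s^2 .
\]
Let $\theta=\e/C_1$ and $y=\theta Y/\s^2$. By It\^o's formula, the drift of $e^y$
before time $\tau$ is at most
\[
e^y\Big[-\e y+\e+\theta\s^{-2}(\e-\mu)\norm{V}_{H^1}^2\Big]
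\le\e e^y(1-y)\le1 .
\]
Localizing as above, we find
\[
e^{\theta\mu\eta/\s^2}\,p_{\e,0}(T,\eta,u_0)
\le\mathbb{E}\,e^{y(T\wedge\tau)}\le e^{\theta\cE(V(0))/\s^2}+T .
\]
The result follows by choosing $\kappa\le\theta\mu/2$ so small that
$\norm{u_0-\Phi_\s}_{L^2}^2\le\kappa\eta$ implies $\cE(V(0))\le\mu\eta/2$.
\end{proof}

\end{document}
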